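# Cut, then augment: a short proof of the measurable Vizing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grebík and Pikhurko proved that a multigraphing with maximum degree $\Delta$ and maximum multiplicity $\pi$ has a measurable edge colouring with $\Delta+\pi$ colours. We give a short, self-contained proof. We first cut the alternating path of Vizing's classical argument by recolouring one of its edges, and then run that argument unchanged. Cutting twice gives the same bound for measures that are not invariant.

## 1. Introduction

Throughout, $G=(V,E)$ is a Borel multigraph: $V$ is a standard Borel space and $E$ is a nonempty Borel subset of $[V]^2\times\{1,\dots,\pi\}$. All degrees, counted with multiplicity, are at most $\Delta<\infty$. Put $k=\Delta+\pi$.

A *colouring* is a proper **partial** edge colouring with colours $1,\dots,k$. Uncoloured edges are *blank*. A Borel probability measure on $V$ is *invariant* if it is preserved by every Borel partial injection that moves vertices along edges.

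**Theorem 1** (Grebík–Pikhurko [GP]). *If $\mu$ is invariant, there is a Borel colouring in which $\mu$-almost every vertex meets no blank edge. That is, $\chi'_\mu(G)\le\Delta+\pi$.*

### Previous work

The finite theorem is due to Vizing [V] and Gupta [Gu]. Marks [M] showed that the null set cannot be dispensed with. For simple graphings, Csóka, Lippner and Pikhurko [CLP] obtained $\Delta+O(\sqrt\Delta)$ colours, and $\Delta+1$ when there are no odd cycles.

Theorem 1 was proved with two-step Vizing chains. Grebík [G] used three-step chains to remove the invariance assumption for simple graphs. Chains with more steps were developed by Bernshteyn [B], Christiansen [C], and Bernshteyn and Dhawan [BD]; see the survey [GV]. For multigraphs with an arbitrary measure, Bernshteyn, Bowen and Weilacher [BBW] proved Shannon's bound $\lfloor 3\Delta/2\rfloor$.

All approaches to Theorem 1 known to me push a blank edge along a fan and part of an alternating path, and then start a second fan and path. The second step takes place in a colouring that depends on the first, whereas the counting must be done in the original colouring. In [GP], reconciling the two requires conditional fans, suitable edges of three types, superb edges, type-by-type proofs that the concatenated chains are augmenting, and a count of the edges that are not superb.

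### What is new

The proof below makes two changes.

1. **The order of recolouring is reversed.** We cut the long path *in the original colouring*, without reference to any blank edge (Lemma 2). Only then do we apply Vizing's argument. The sole compatibility condition is that the cut stay away from the neighbourhood of the blank edge. No chains are concatenated, and the analysis just described is not needed.
2. **An extremal choice replaces the nested limiting constructions.** We take a colouring that almost minimises the square root of the measure of its blank edges, and show that this measure is zero.

The use of a second fan, whose path has the same colours as the first path or disjoint ones, and the quadratic gain from double counting are ideas of [GP]. No result of that paper is used.

Sections 2–4 contain the whole proof of Theorem 1. Section 5, which is not needed for it, uses the same lemmas to prove more.

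**Theorem 2.** *Theorem 1 holds for every Borel probability measure $\mu$ on $V$.*

For $\pi=1$ this is the theorem of [G]. I am not aware of an earlier proof for multigraphs.

### Standard tools

**(T1)** A Borel graph of bounded degree has a Borel proper vertex colouring with finitely many colours [KST]. Apply this to a power of $G$. It follows that, for any $r$, every Borel set of positive measure has a Borel subset of positive measure whose points are at pairwise distance greater than $r$.

**(T2)** A Borel set with countable sections has a Borel projection and a Borel uniformisation (Lusin–Novikov [K, Theorem 18.10]). Thus relations defined by the existence of a finite path with Borel properties are Borel, and choices among finitely many local options can be made in a Borel way.

**(T3)** *Mass transport* [KM]. If $\mu$ is invariant and $F\ge0$ is a Borel function on pairs of vertices in the same component, then
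$$\int\sum_y F(x,y)\,d\mu(x)=\int\sum_x F(x,y)\,d\mu(y).$$

**(T4)** *Ekeland's principle* [E]. Let $\Phi\ge0$ be continuous on a nonempty complete metric space, and let $\eta>0$. Then some point $a$ satisfies $\Phi(a)-\Phi(b)\le\eta\, d(a,b)$ for all $b$.

We recall the proof of (T4). The sets $T(a)=\{b:\Phi(b)+\eta d(a,b)\le\Phi(a)\}$ are closed and nonempty, and $b\in T(a)$ implies $T(b)\subseteq T(a)$. Choose $a_{i+1}\in T(a_i)$ with $\Phi(a_{i+1})\le\inf_{T(a_i)}\Phi+2^{-i}$. Then $T(a_{i+1})$ has radius at most $2^{-i}/\eta$. These nested sets therefore intersect in a single point $a$, and $T(a)=\{a\}$.

## 2. Augmenting and cutting

Let $N[x]$ consist of $x$ and its neighbours. A recolouring is *inside* a vertex set $S$ if it changes only edges with both ends in $S$. The *colours around* $S$ are the restriction of the colouring to the edges with at least one end in $S$. An *augmentation at $x$* is a recolouring that colours a blank edge at $x$ and creates no new blank edge. In set operations, a path stands for its vertex set.

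A vertex *misses* a colour if none of its edges has that colour. Every vertex misses at least $\pi$ colours.

**Kempe paths.** Suppose that $v$ misses $\gamma$ in a colouring $c$, and let $\delta$ be any colour. The *Kempe path* $P_c(v,\gamma,\delta)$ is the component of $v$ in the spanning subgraph of edges coloured $\gamma$ or $\delta$. It is a finite or one-way infinite path starting at $v$. It is the single vertex $v$ if $v$ misses $\delta$, for instance if $\delta=\gamma$. Its *interior* vertices, those on two of its edges, miss neither $\gamma$ nor $\delta$.

*Swapping* the path means exchanging $\gamma$ and $\delta$ on it. This gives a colouring with the same blank edges, in which $v$ misses $\delta$.

**Rotations.** Let $e_0,\dots,e_j$ be distinct edges at $x$, with other ends $y_0,\dots,y_j$. Suppose that $e_0$ is blank, that $y_i$ misses the colour of $e_{i+1}$ for each $i<j$, and that $x$ and $y_j$ both miss $\theta$. To *rotate $e_0,\dots,e_j$ with last colour $\theta$*, give $e_i$ the old colour of $e_{i+1}$ for each $i<j$, and give $e_j$ the colour $\theta$.

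This is an augmentation at $x$. Indeed, the assigned colours are distinct, none occurs on any other edge at $x$, and each was missing at the outer end of the edge that receives it.

**Fans.** Let $e_0$ be a blank edge at $x$. For every edge $e$ at $x$, choose a colour $\varphi(e)$ missing at the other end of $e$, so that parallel edges get different colours. This is possible because multiplicities are at most $\pi$.

Given $e_i$, let $e_{i+1}$ be the edge at $x$ of colour $\varphi(e_i)$. Stop if there is no such edge or if it is already listed. The resulting sequence $e_0,\dots,e_m$ is the *fan*. We write $y_i$ for the other end of $e_i$.

The first lemma is Vizing's argument, with the path starting at the centre of the fan as in [MG].

**Lemma 1 (augmenting).** *Let $x$ miss $\gamma$, and put $\delta=\varphi(e_m)$. After swapping $P_c(x,\gamma,\delta)$, some initial segment of the fan can be rotated with last colour $\delta$.*

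*Proof.* If $x$ misses $\delta$, the swap does nothing and we rotate the whole fan. Otherwise the edge of colour $\delta$ at $x$ is $e_{j+1}$ for some $j<m$. Then $\varphi(e_j)=\varphi(e_m)=\delta$, so $y_j$ and $y_m$ are distinct and both miss $\delta$. Each can lie on the path only as its last vertex.

After the swap, $x$ misses $\delta$ and $e_{j+1}$ has colour $\gamma$. The other colours on the fan differ from $\gamma$ and $\delta$, so the swap does not affect where they occur or are missing.

If $y_j$ is not on the path, it still misses $\delta$, and we rotate $e_0,\dots,e_j$. If $y_j$ is the last vertex, it now misses $\gamma$, the new colour of $e_{j+1}$. In that case $y_m$ still misses $\delta$, and we rotate $e_0,\dots,e_m$. ∎

The choices of $\varphi$, the fan, $\gamma$ and $\delta$ involve only the colours around $N[x]$. **They remain valid after any recolouring inside a set disjoint from $N[x]$.** We can use such a recolouring to shorten the path.

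**Lemma 2 (cutting).** *Let $z$ be an interior vertex of $P=P_c(s,\alpha,\beta)$. There is a Kempe path $Q$ of $c$, starting in $N[z]$, with the following property. If $s\notin Q$, then a recolouring inside $N[z]\cup Q$ gives a colouring $c'$, with the same blank edges as $c$, such that $P_{c'}(s,\alpha,\beta)$ is the part of $P$ strictly before $z$.*

*Proof.* Let $f$ be the edge by which $P$ enters $z$. In the colouring $c$, choose the function $\varphi$ at $z$ and a colour $\gamma$ missing at $z$. Since $z$ is interior, $\gamma\notin\{\alpha,\beta\}$. Now erase the colour of $f$, and use this $\varphi$ to build the fan $f=e_0,\dots,e_m$ at $z$.

*Case 1: no $\varphi(e_i)$ is $\alpha$ or $\beta$.* Let $Q=P_c(z,\gamma,\varphi(e_m))$. Erasing $f$ did not affect this path, so we can colour $f$ by swapping $Q$ and rotating, as in Lemma 1. Neither operation involves $\alpha$ or $\beta$. Thus the only change to these two colour classes is the loss of $f$, as required.

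*Case 2: there is a least $j$ with $\varphi(e_j)\in\{\alpha,\beta\}$.* Let $Q$ be the Kempe path of $c$ with colours $\alpha,\beta$ that starts at $y_j$. If $s\notin Q$, then $P$ and $Q$ are different components of the same subgraph, so they are vertex-disjoint. In particular $j\ge1$, since $y_0\in P$.

Swap $Q$ if necessary, so that $y_j$ misses $c(f)$. The vertex $z$ also misses $c(f)$, and the colours $\varphi(e_0),\dots,\varphi(e_{j-1})$ are unaffected. So we can rotate $e_0,\dots,e_j$ with last colour $c(f)$.

Now $f$ has a colour outside $\{\alpha,\beta\}$, and the other edges of $P$ keep their colours. The only edge to enter the colour classes $\alpha,\beta$ is $e_j$. Its ends $z$ and $y_j$ do not lie on the part of $P$ before $z$. ∎

We call this recolouring *cutting $P$ at $z$*.

## 3. Small augmentations

Fix a colouring $c$. Let $R(z)$ be the set of vertices on Kempe paths of $c$ that start in $N[z]$. This set is connected and contains $N[z]$. By Lemma 2, a Kempe path starting outside $R(z)$ and having $z$ as an interior vertex can be cut at $z$ by a recolouring inside $R(z)$.

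For each ordered pair of colours, at most two vertices start a Kempe path through a given vertex. Hence
$$\text{every vertex lies in }R(z)\text{ for at most }D:=2k^2(\Delta+1)\text{ vertices }z.\tag{1}$$
Put $R^2(x)=\bigcup_{z\in R(x)}R(z)$. By (1), every vertex lies in $R^2(x)$ for at most $D^2$ vertices $x$.

**Lemma 3.** *If $x$ meets a blank edge and $|R^2(x)|\le n<\infty$, then there is an augmentation at $x$ inside a connected set $S\ni x$ with $|S|\le C\sqrt n$, where $C=(\Delta+3)(D+1)$.*

*Proof.* Let $P$ be the path from $x$ given by Lemma 1, and put $\ell=\lceil\sqrt n\,\rceil$. Let $I$ consist of the first $\ell+D(\Delta+1)$ vertices of $P$, or all of them if there are fewer. If $I$ is all of $P$, Lemma 1 gives an augmentation inside $S=N[x]\cup I$.

Otherwise, by (1), there are $\ell$ vertices $z\in I$ with $R(z)\cap N[x]=\emptyset$. They are interior vertices of $P$. Their sets $R(z)$ lie in $R^2(x)$ and cover each vertex at most $D$ times. So one of them satisfies
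$$|R(z)|\le Dn/\ell\le D\sqrt n.$$

Cut $P$ at this $z$. The colours around $N[x]$ do not change, so Lemma 1 applies with the same fan and the same two colours. Its path now lies in $I$. Altogether we obtain an augmentation inside $S=N[x]\cup I\cup R(z)$.

In both cases $|S|\le(\Delta+1)(D+1)+\ell+D\sqrt n\le C\sqrt n$, since $n\ge1$. ∎

## 4. Proof of Theorem 1

For a Borel colouring $c$, let $b_c(x)$ be the number of blank edges at $x$. Define
$$u(c)=\int b_c\,d\mu,\qquad d(c,c')=\mu\{x: c\text{ and }c'\text{ differ on some edge at }x\}.$$
Then $|u(c)-u(c')|\le\Delta\, d(c,c')$.

After identifying colourings at distance zero, the Borel colourings form a nonempty complete metric space. Indeed, suppose that $\sum_i d(c_i,c_{i+1})<\infty$. By Borel–Cantelli, the sequence stabilises around almost every vertex. Give each edge its eventual colour if it has one, and leave it blank otherwise. This is a Borel colouring, and it is the limit of the $c_i$.

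Put $K=CD\sqrt\Delta$. By (T4), there is a Borel colouring $c$ such that
$$\sqrt{u(c)}-\sqrt{u(c')}\le\frac{d(c,c')}{3K}\quad\text{for every Borel colouring }c'.\tag{2}$$
We claim that $u:=u(c)$ is zero, which proves the theorem.

Suppose that $u>0$. The set $X$ of vertices meeting a blank edge has measure at least $u/\Delta$. By (1) and mass transport,
$$\int|R^2(x)|\,d\mu(x)\le D^2.$$
So the set $Y=\{x\in X:|R^2(x)|\le\Delta D^2/u\}$ has positive measure. By Lemma 3, each $x\in Y$ has an augmentation inside a connected set $S_x\ni x$ of size at most $L:=K/\sqrt u$. By (T2), we may choose these sets and augmentations in a Borel way.

By (T1), take a Borel set $Z\subseteq Y$ of measure $t>0$ whose points are at pairwise distance greater than $2L$. The sets $S_x$ for $x\in Z$ are disjoint, so each vertex is affected by at most one of their augmentations. Performing them all at once, as in [EL], gives a Borel colouring $c'$.

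Every vertex of $Z$ loses a blank edge and no vertex gains one, so $u(c')\le u-t$. By mass transport,
$$d(c,c')\le\int_Z|S_x|\,d\mu(x)\le\frac{Kt}{\sqrt u}.$$
Now (2) gives
$$\frac{t}{2\sqrt u}\le\sqrt u-\sqrt{u(c')}\le\frac{t}{3\sqrt u},$$
a contradiction. ∎

## 5. Arbitrary measures

We now prove Theorem 2. Two ideas come from Grebík [G]: passing to a measure with bounded Radon–Nikodym derivatives, for which he also credits Kuhn, and using a third path. Here the third path is simply a second application of Lemma 2.

### Changing the measure

Apply [KST] to the line graph of $G$. This partitions $E$ into finitely many Borel matchings, which we view as involutions $\sigma_1,\dots,\sigma_r$ of $V$. Put $M=2r$ and
$$\nu=\tfrac12\sum_g M^{-|g|}\,g_*\mu,$$
where $g$ runs over all words in the $\sigma_i$, including the empty word, and $|g|$ is its length. Then $\nu$ is a probability measure, $\mu\le2\nu$, and $(\sigma_i)_*\nu\le M\nu$ for each $i$. It suffices to prove the theorem for $\nu$.

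We use the Radon–Nikodym cocycle of $\nu$ [KM, §8]. After discarding a Borel null union of components, it gives Borel weights $w_x(y)>0$, for $x,y$ in the same component, with the following properties. We have $w_x(x)=1$, and $w_x(y')\le Mw_x(y)$ whenever $y,y'$ are adjacent. Also, for $F$ as in (T3),
$$\int\sum_yF(x,y)\,w_x(y)\,d\nu(x)=\int\sum_xF(x,y)\,d\nu(y).\tag{3}$$
Write $w_x(S)=\sum_{y\in S}w_x(y)$ and $R^3(x)=\bigcup_{z\in R^2(x)}R(z)$. Constants below depend only on $\Delta,\pi,M$.

### Cutting twice

**Lemma 4.** *There is a constant $C'$ with the following property. Suppose that $x$ meets a blank edge of $c$ and $w_x(R^3(x))\le n$, where $2\le n<\infty$. Then a recolouring inside a finite set of $w_x$-weight at most $C'n/\log^2n$ gives a colouring $c_x$ with*
$$\sum_y\bigl(b_c(y)-b_{c_x}(y)\bigr)\,w_x(y)\ge\tfrac12.\tag{4}$$

*Proof.* All sets $R(\cdot)$ refer to the original colouring $c$.

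*Step 1.* We show that for every integer $\ell\ge1$ there is an augmentation at $x$ inside a set $A\cup B$, where $A\supseteq N[x]$ is connected, $|A|\le a\ell$ for a constant $a$, and $w_x(B)\le D^2n/\ell^2$.

Define $P$ and $I$ as in Lemma 3, using this $\ell$. If $I$ is all of $P$, take $A=N[x]\cup I$ and $B=\emptyset$. Otherwise choose $\ell$ vertices $z\in I$ with $R(z)\cap N[x]=\emptyset$. For each of them, let $Q_z\subseteq R(z)$ be the path given by Lemma 2, and put
$$W_z=N[x]\cup I\cup N[z].$$
Let $J_z$ consist of the first $\ell+D|W_z|$ vertices of $Q_z$, or all of them if there are fewer. If some $J_z$ is all of $Q_z$, cut $P$ at $z$ and apply Lemma 1. We may then take $A=W_z\cup J_z$ and $B=\emptyset$.

Otherwise, by (1), each $J_z$ contains $\ell$ vertices $z'$ with $R(z')\cap W_z=\emptyset$. They are interior vertices of $Q_z$, which starts in $W_z$. This gives $\ell^2$ pairs $(z,z')$, each with $z'\in R(z)$ and $R(z')\subseteq R^3(x)$. By (1), each vertex lies in $R(z')$ for at most $D^2$ pairs. So some pair has $w_x(R(z'))\le D^2n/\ell^2$.

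Cut $Q_z$ at $z'$. The colours around $W_z$ do not change. Hence the path from $x$ still begins with $I$, and still has $z$ as an interior vertex, entered by the same edge $f$.

In the proof of Lemma 2, the starting vertex and the two colours of $Q$ depend only on $\alpha,\beta,f$ and the colours around $N[z]$. The path needed to cut at $z$ is therefore the shortened $Q_z$. It lies in $J_z\subseteq R(z)$, and so avoids $N[x]$. Cut at $z$, and then apply Lemma 1. We may take $A=W_z\cup J_z$ and $B=R(z')$.

*Step 2.* Since $A$ is connected and contains $x$, we have $w_x(A)\le|A|M^{|A|}\le(2M)^{a\ell}$. Take
$$\ell=\left\lceil\frac{\log n}{2a\log(2M)}\right\rceil.$$
Then $S=A\cup B$ satisfies
$$w_x(S)\le(2M)^a\sqrt n+D^2n/\ell^2\le C'n/\log^2n$$
for a suitable constant $C'$.

*Step 3.* The set $S$ may be infinite, so we truncate. Let $c^*$ be the augmented colouring. Choose a finite set $T$ with $N[x]\subseteq T\subseteq S$ and
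$$\Delta(M+1)\,w_x(S\setminus T)\le\tfrac12.$$
Let $c_x$ agree with $c^*$ on edges with both ends in $T$, be blank on edges between $T$ and $S\setminus T$, and agree with $c$ elsewhere.

At a vertex of $T$, the colouring $c_x$ is a restriction of $c^*$. At any other vertex it is a restriction of $c$. So it is proper. It differs from $c$ only inside a finite subset of $S$.

The newly coloured edge at $x$ contributes at least $1$ to the sum in (4). Every new blank edge has an end in $S\setminus T$, so together they subtract at most $\Delta(M+1)w_x(S\setminus T)\le\frac12$. ∎

### Proof of Theorem 2

Define $u$ and $d$ as in Section 4, using $\nu$. The proof of completeness did not use invariance. Put
$$\psi(0)=0,\qquad\psi(u)=\frac1{\log(\Delta D^3/u)}\quad(0<u\le\Delta).$$
With $n=\Delta D^3/u$, which exceeds $e^2$, we have
$$\psi'(u)=\frac1{\Delta D^3}\cdot\frac n{\log^2n}.$$
Thus $\psi$ is continuous, increasing and concave on $[0,\Delta]$. Put $K'=C'\Delta D^3$. By (T4), choose a Borel colouring $c$ such that
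$$\psi(u(c))-\psi(u(c'))\le\frac{d(c,c')}{3K'}\quad\text{for every Borel colouring }c'.$$

Suppose that $u=u(c)>0$. By (1) and (3), $\int w_x(R^3(x))\,d\nu(x)\le D^3$. So the hypothesis of Lemma 4, with $n=\Delta D^3/u$, holds on a set of positive measure. The weight bound in that lemma is then $K'\psi'(u)$.

For an integer $\rho$, consider the vertices $x$ for which (4) can be achieved inside a set of weight at most $K'\psi'(u)$ contained in the ball of radius $\rho$ about $x$. They form a Borel set, which has positive measure for some $\rho$. Take a Borel subset of measure $t>0$ whose points are at pairwise distance greater than $2\rho$. Choose their recolourings in a Borel way and perform them all.

By (3) and (4), the resulting colouring $c'$ satisfies $u(c')\le u-t/2$ and $d(c,c')\le K'\psi'(u)t$. Concavity now gives
$$\tfrac12\psi'(u)\,t\le\psi(u)-\psi(u(c'))\le\tfrac13\psi'(u)\,t,$$
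a contradiction. Hence $u(c)=0$. ∎
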